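\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.25in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\Z}{\mathbb Z}
\newcommand{\calL}{\mathcal L}
\newcommand{\calI}{\mathcal I}
\newcommand{\calJ}{\mathcal J}
\newcommand{\p}{\mathfrak p}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\ad}{\operatorname{ad}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\tree}[2]{\langle #1,\,#2\rangle}

\title[The third and fourth Johnson homomorphisms]{The third Johnson homomorphism in every genus,\\ and the fourth away from $2$}
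\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, for a surface of any genus $g$ with one boundary component, the integral image of the third Johnson homomorphism is the kernel of the Morita trace. Its cokernel is $S^3(H)$ for all $g\geq 2$, also for closed surfaces. Faes and Riba had obtained the bordered case for $g\geq 6$. We then prove that, for $g\geq 3$, the image of the fourth Johnson homomorphism has index a power of $2$ in the kernel of the Enomoto--Satoh trace.
\end{abstract}

\maketitle

\section{Introduction}

Consider a compact oriented surface $\Sigma_{g,1}$ of genus $g$ with connected boundary. We write $H$ for its first integral homology group, $\omega$ for the intersection form, $\calI$ for the Torelli group and $(\calJ_k)_{k\geq1}$ for the Johnson filtration. Choose a basis $\mathcal C=\{a_1,b_1,\dots,a_g,b_g\}$ of $H$ which is symplectic, with $\omega(a_i,b_i)=1$. In the free Lie ring $\calL=\calL(H)$ put $\Omega_i=[a_i,b_i]$ and $\Omega=\sum_i\Omega_i$. Let $D_k=D_k(H)$ be the group of degree $k$ derivations of $\calL$ that kill $\Omega$. The Johnson homomorphisms
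\[
\tau_k:\calJ_k/\calJ_{k+1}\longrightarrow D_k
\]
form an embedding of graded Lie rings \cite{Mor93}.

Much is known about their rational images \cite{AN95,Hai97,MSS15,NW26}. Integral results are scarce. The map $\tau_1$ is onto $D_1\simeq\Lambda^3H$ \cite{Joh80}. The image of $\tau_2$ has index a power of $2$, and it has been determined in \cite{Mor89,Yok02,Fa23}. Faes found $2$-torsion in the cokernel in even degrees \cite{Fa25}. In degree $3$, Faes, Massuyeau and Sato proved that $\Im(\tau_3)=\tau_3(\Gamma_3\calI)$ for $g\geq3$ \cite[Cor.~4.6]{FMS}. Building on this, Faes and Riba identified $\Im(\tau_3)$ with the kernel of the Morita trace for $g\geq6$ \cite{FR26}.

We recall the two traces. Given $d\in D_k$, write $d(x)=\sum_{y\in\mathcal C}d_{xy}\,y$ in the tensor algebra $T(H)$. The \emph{Enomoto--Satoh trace} $\Tr^{ES}(d)$ is the class of $\sum_{x\in \mathcal C}d_{xx}$ in the free abelian group of cyclic words of length $k$. For $k=3$, the \emph{Morita trace} $\Tr^M(d)\in S^3(H)$ is half the image of this class, as in \cite{FR26}. Other conventions differ by a sign or by reversal of words, which does not change the kernels. These traces vanish on $\Im(\tau_k)$ for $k\geq2$ \cite{Mor93,ES14}. This holds in every genus, because $\tau_k$ and the traces are compatible with the inclusion $\Sigma_{g,1}\subset\Sigma_{g+1,1}$.

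Our first result removes the hypothesis on the genus.

\begin{theorem}\label{thm:3}
For every $g\geq1$,
\[
\Im(\tau_3)=\Ker(\Tr^M)=[D_1,[D_1,D_1]].
\]
For every $g\geq2$, the Morita trace induces an isomorphism $D_3/\Im(\tau_3)\simeq S^3(H)$.
\end{theorem}

The bound $g\geq2$ is optimal, since $D_3=0$ in genus $1$.

Let $\p=\calL/(\Omega)$. For the closed surface $\Sigma_g$, the third Johnson homomorphism takes its values in $\Der_3(\p)/\ad(\p_3)$.

\begin{corollary}\label{cor:closed}
For every $g\geq2$, the Morita trace descends to $\Der_3(\p)/\ad(\p_3)$ and identifies the cokernel of the third Johnson homomorphism of $\Sigma_g$ with $S^3(H)$.
\end{corollary}

The method also applies in the next degree.

\begin{theorem}\label{thm:4}
For every $g\geq3$, the subgroups $\tau_4(\Gamma_4\calI)\subset\Im(\tau_4)$ have finite index, a power of $2$, in the kernel of $\Tr^{ES}$ on $D_4$. Thus
\[
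\Im(\tau_4)\otimes\Z[\tfrac12]=\Ker(\Tr^{ES})\otimes\Z[\tfrac12],
\]
and the cokernel of $\tau_4$ has no odd torsion.
\end{theorem}

\begin{remark}
By \cite{Fa25}, the cokernel of $\tau_4$ does have $2$-torsion when $g$ is large, so inverting $2$ is necessary. We do not determine this $2$-torsion, and we do not treat $\tau_4$ in genus $2$.
\end{remark}

Like \cite{FR26}, we compute with trees, sort them by their labels up to signed permutations, and act on known relations by elementary symplectic transformations. The argument of \cite{FR26} needs handles that a given tree does not meet, in order to build a section of the trace. We instead bound the number of generators of each weight space of the cokernel, and three handles suffice for this. The changes of color and the cyclic symmetries below go back to the study of automorphisms of free groups by Satoh \cite{Sat12} (see also \cite{Dar19}). The dihedral symmetry appears in Conant's work \cite{Con15}.

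Section \ref{S:3} proves Theorem \ref{thm:3} and Corollary \ref{cor:closed}, and Section \ref{S:4} proves Theorem \ref{thm:4}. The formulas of the tree calculus are gathered in Appendix \ref{S:A}.

\section{Proof in degree three}\label{S:3}

We denote by $\tree XY$ the tree obtained by joining the roots of two Lie monomials $X,Y$, viewed as a derivation. Trees are labelled by $\mathcal C$. For a word $w=h_1\cdots h_n$, let $\overline w$ be the reversed word and let $w\cdot X=[h_1,[\dots,[h_n,X]]]$. Extending linearly, we set
\[
E_k(W)=\tree{b_k}{W}\quad(W\in\calL),\qquad C_k(w)=E_k(w\cdot a_k)\quad(w\in T(H)).
\]
Let $A$ be the span of the $a_i$, and $H_k$ the span of $a_k,b_k$. Inside words and Lie monomials we often abbreviate $a_i$ to $i$. For instance, $C_3(12)=\tree{b_3}{[a_1,[a_2,a_3]]}$.

The letters $a_k$ and $b_k$ have \emph{color} $k$ and \emph{weights} $e_k$ and $-e_k\in\Z^g$. The weight $\lambda$ of a tree is the sum of the weights of its labels, and its \emph{size} is $|\lambda|=\sum|\lambda_i|$. Let $\mathfrak N_g\subset\Sp(H)$ be generated by the permutations of colors and the maps $(a_k,b_k)\mapsto(b_k,-a_k)$. Every weight is conjugate under $\mathfrak N_g$ to a dominant one, that is, one with $\lambda_1\geq\dots\geq\lambda_g\geq0$. A tree of degree $n$ and dominant weight $\lambda$ has exactly $(n+2-|\lambda|)/2$ labels among the $b_i$.

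We use the following elements of $\mathfrak{sp}(H)$, where $j\neq l$ and the other basis vectors are sent to $0$:
\[
R_{jl}: a_j\mapsto a_l,\ b_l\mapsto-b_j;\qquad
S_{jl}: a_j\mapsto b_l,\ a_l\mapsto b_j;\qquad
S_l: a_l\mapsto b_l .
\]
They act on a tree by changing one label at a time.

\begin{lemma}\label{lem:moves}
Let $\equiv$ denote equality in a quotient of $D_n$ on which these operators act.
\begin{itemize}
\item[i)] \emph{(Recoloring.)} Suppose that $j\ne l$, that $W$ does not contain $b_l$, and that $E_l(W)\equiv0$. Then $E_j(W)\equiv E_l(R_{jl}W)$. The right-hand side is the sum of the trees obtained by giving the color $l$ to the root $b_j$ and to one leaf $a_j$.
\item[ii)] \emph{(Reflection.)} Suppose that the word $w$ has no letter of color $l$ and that $\tree{a_l}{w\cdot a_l}\equiv0$. Then $C_l(w)\equiv(-1)^{n+1}C_l(\overline w)$.
\end{itemize}
\end{lemma}

\begin{proof}
Apply $R_{jl}$ to $E_l(W)$, and $S_l$ to $\tree{a_l}{w\cdot a_l}$.
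\end{proof}

\begin{lemma}\label{lem:onto}
For $g\geq2$, the map $\Tr^M$ is onto $S^3(H)$.
\end{lemma}

\begin{proof}
Let $xyz$ be a monomial in $\mathcal C$. If the three letters have the same color, we may assume $x=z$. Then $\Tr^MC_l(xyz)=xyz$ by \eqref{eq:trM}, for any other color $l$. Otherwise some color $k$ occurs exactly once. Using $\mathfrak N_g$ we may assume $x=a_k$, and then $\Tr^MC_k(xyz)=xyz$.
\end{proof}

Put $M=[D_1,[D_1,D_1]]$. As $\tau_1$ is onto, we have
\[
M\subset\Im(\tau_3)\subset\Ker(\Tr^M),
\]
and we must show that the two ends agree. The group $Q=D_3/M$ is the direct sum of its weight spaces $Q_\lambda$, and both $\mathfrak N_g$ and $\mathfrak{sp}(H)$ act on it. In this section $\equiv$ means equality in $Q$. We assume $g\geq3$ in the next four lemmas.

\begin{lemma}\label{lem:deg2}
Let $x,y\in\{a_1,\dots,a_g\}$. The group $[D_1,D_1]$ contains:
\begin{itemize}
\item[i)] every tree of degree $2$ whose labels are pairwise orthogonal;
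\item[ii)] $C_k([x,y])$, if $x,y\neq a_k$;
\item[iii)] $C_l(xy)-C_j(yx)$, if $j\neq l$, $x\neq a_j$ and $y\neq a_l$;
\item[iv)] $\tree{\Omega_j}{\Omega_k}$, if $j\neq k$.
\end{itemize}
\end{lemma}

\begin{proof}
For i), we may assume that the tree is $\tree{[x,y]}{[z,u]}$ with labels in $A$. It equals $[E_k([z,u]),\tree{a_k}{[x,y]}]$ for any $a_k\notin\{x,y\}$. By \eqref{eq:EE} and \eqref{eq:Cx}, the other three elements are
\[
[C_k(y),C_k(x)],\qquad [E_j([y,a_l]),E_l([x,a_j])],\qquad -[C_j(a_i),C_k(b_i)]\quad(i\neq j,k).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:5}
If $|\lambda|=5$, then $Q_\lambda=0$.
\end{lemma}

\begin{proof}
It suffices to consider $T=\tree{[x,y]}{[z,[u,v]]}$ with labels in $A$, where $x\neq y$ and $u\neq v$. If $\{x,y\}=\{u,v\}$, then $T=0$. Otherwise we may assume $y\notin\{u,v\}$ and $v\notin\{x,y\}$. One of $y,v$ differs from $z$, and by symmetry we may assume that $v$ does. So $v=a_k$ occurs only once in $T$, and
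\[
T=\big[C_k(u),\tree{[x,y]}{[z,v]}\big]\in M
\]
by Lemma \ref{lem:deg2} i).
\end{proof}

\begin{lemma}\label{lem:3}
If $|\lambda|=3$, then $\Tr^M:Q_\lambda\to S^3(H)_\lambda\simeq\Z$ is an isomorphism.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:onto} it is enough to show that $Q_\lambda$ is cyclic for $\lambda$ dominant. This group is generated by trees $E_k(W)$ with $W\in\calL_4(A)$. Suppose that $\lambda_l=0$ and $k\neq l$. Then $E_l(W)$ has a weight of size $5$, so we may recolor. Hence $Q_\lambda$ is generated by the $C_l(w)$, where $w$ is a word of weight $\lambda$ in the $a_i$.

We shall use the identity
\begin{equation}\label{eq:jj}
[C_j(z),C_j(jx)]=C_j(jxz)-C_j(jzx),\qquad x,z\in\{a_i:i\neq j\}.
\end{equation}
By \eqref{eq:EE}, the left-hand side is $E_j(\delta[j,[x,j]])$ with $\delta=C_j(z)-\ad z$. Since $\delta(a_j)=0$ and $\delta(x)=[x,z]$, the identity follows.

\textbf{Type i) $\lambda=3e_1$.} The only generator is $C_2(111)$.

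\textbf{Type ii) $\lambda=2e_1+e_2$.} The generators are $C_3(112)$, $C_3(121)$ and $C_3(211)$. The first and the last are congruent by reflection. By Lemma \ref{lem:deg2} iii) and \eqref{eq:jj}, the group $M$ also contains
\[
[C_2(1),\,C_3(12)-C_2(21)]=C_3(112)-C_3(121).
\]

\textbf{Type iii) $\lambda=e_1+e_2+e_3$.} The generators are the $C_l(ijk)$ with $\{i,j,k\}=\{1,2,3\}$ and $l$ arbitrary. For $l>3$, Lemma \ref{lem:deg2} i) gives
\[
C_l(ijk)-C_k(kij)=[E_k([k,l]),E_l([i,[j,k]])]\in M.
\]
Also $C_k(ijk)=0$. It remains to compare the six elements $C_k(kij)$ and the six elements $C_k(ikj)$. The following brackets lie in $M$, by parts ii), iv) and iii) of Lemma \ref{lem:deg2} respectively:
\begin{align*}
[C_i(k),\,C_k([i,j])]&=C_i(ikj)-C_k(kji),\\
[\tree{1}{[2,3]},\,\tree{\Omega_2}{\Omega_3}]&=C_2(231)-C_3(321),\\
[C_j(k),\,C_k(ij)-C_j(ji)]&=C_k(ikj)-2C_j(jik)+C_j(jki).
\end{align*}
The first and third lines follow from \eqref{eq:EE} and \eqref{eq:jj}. For the second, the derivation $\tree{1}{[2,3]}$ sends $\Omega_2$ to $-[2,[3,1]]$ and $\Omega_3$ to $-[3,[1,2]]$.

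By the first line, the class of $C_k(kij)$ depends only on the cyclic order of $(k,i,j)$. By the second, the two cyclic orders give the same class. By the third, $C_k(ikj)$ lies in this class too.
\end{proof}

\begin{lemma}\label{lem:1}
If $|\lambda|=1$, then $\Tr^M:Q_\lambda\to S^3(H)_\lambda\simeq\Z^g$ is an isomorphism.
\end{lemma}

\begin{proof}
We may take $\lambda=e_1$, and it suffices to generate $Q_\lambda$ by $g$ elements. Write $x=a_1$ and $y=b_1$, and let $j,k$ be distinct colors other than $1$. Let $N\subset Q_\lambda$ be generated by the trees having a label $y$.

\textbf{Step 1: $N$ has $g$ generators.} Trees of a single color are zero. So $N$ is generated by the $C_k(xxy)$, $C_k(xyx)$ and $C_k(yxx)$. The group $M$ contains
\[
[C_k(x),\tree{\Omega_1}{\Omega_k}]=\tree{[\Omega_1,x]}{\Omega_k}=2C_k(xyx)-C_k(xxy)-C_k(yxx).
\]
The tree $\tree{b_k}{xyx\cdot a_j}$ has trace zero and a weight of size $3$, so it lies in $M$ by Lemma \ref{lem:3}. Applying $R_{jk}$ gives $C_k(xyx)\equiv C_j(xyx)$. Thus $N$ is generated by $C_2(xyx)$ and the $C_k(xxy)$ for $2\leq k\leq g$.

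\textbf{Step 2: $N=Q_\lambda$.} By Lemma \ref{lem:3} and \eqref{eq:trM}, the groups $Q_{2e_1+e_j}$ and $Q_{e_1+e_j-e_k}$ are generated by $C_1(xxa_j)$ and $C_1(xa_jb_k)$ respectively. The operators $S_{1j}$ and $R_{jk}$ do not alter the root $y$ of these trees. Therefore
\begin{equation}\label{eq:N}
S_{1j}\,Q_{2e_1+e_j}\subset N,\qquad R_{jk}\,Q_{e_1+e_j-e_k}\subset N.
\end{equation}

The trees with labels $x,a_j,a_j,b_j,b_j$ are the multiples of $C_j(a_jb_jx)=\tree{x}{[a_j,[b_j,\Omega_j]]}$. Modulo $N$ we have $S_{1j}C_j(a_jxx)=C_j(a_jb_jx)+C_j(a_jxb_j)$, and
\[
C_j(a_jxb_j)=\tree{\Omega_j}{[x,\Omega_j]}=0.
\]
So these trees lie in $N$.

The remaining trees are combinations of the $C_j(w)$, where $w$ is a permutation of $x,a_k,b_k$. We have
\[
R_{jk}C_j(a_jxb_k)=C_j(a_kxb_k)+\tree{\Omega_j}{[x,\Omega_k]}-C_j(a_jxb_j).
\]
The last term is zero, and the middle one is $[C_k(x),\tree{\Omega_j}{\Omega_k}]\in M$. Hence $C_j(a_kxb_k)\in N$ by \eqref{eq:N}. Next, modulo $N$,
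\begin{align*}
S_{1k}C_j(a_kxx)&=C_j(a_kb_kx)+C_j(a_kxb_k),\\
S_{1k}C_j(xxa_k)&=C_j(b_kxa_k)+C_j(xb_ka_k),
\end{align*}
and both lie in $N$ by \eqref{eq:N}. Since $N$ is stable under $(a_k,b_k)\mapsto(b_k,-a_k)$, all six elements $C_j(w)$ lie in $N$.
\end{proof}

Lemmas \ref{lem:5}, \ref{lem:3} and \ref{lem:1} prove Theorem \ref{thm:3} for $g\geq3$. For $g=1$ there is nothing to prove, because every tree of degree $3$ is a multiple of some $\tree{\Omega_1}{[x,\Omega_1]}=0$.

For genus $2$ and for closed surfaces we use Labute's theorem \cite{Lab70}. It says that $\p$ is the graded Lie ring of $\pi_1(\Sigma_g)$, that it is free as an abelian group, and it gives the ranks of the $\p_k$. With $n=2g$, the ideal $I=(\Omega)$ has ranks $1$, $n$, $n^2-1$, $n^3-n$ in degrees $2,3,4,5$.

\begin{lemma}\label{lem:p}
Let $g\geq2$. The map $D_k\to\Der_k(\p)$ is bijective for $k=1,3$, and its kernel for $k=2$ is $\Z\ad\Omega$. The preimage $P\subset D_3$ of $\ad(\p_3)$ is contained in $M$, and it is a direct summand of $D_3$ isomorphic to $\p_3$.
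\end{lemma}

\begin{proof}
The bracket $H\otimes I_{k+1}\to I_{k+2}$ is onto. Hence any lift to $\calL$ of a derivation of $\p$ can be corrected so as to kill $\Omega$. The kernel of $D_k\to\Der_k(\p)$ is the kernel of this bracket, which has rank $0,1,0$ for $k=1,2,3$. As $\ad\Omega$ is not a proper multiple, the first claim follows.

The derivation $\tree{x}{\Omega}\in D_1$ sends $h$ to $[x,h]+\omega(h,x)\Omega$, so it induces $\ad x$ on $\p$. Taking iterated brackets gives $P\subset M$.

For the last claim, it suffices to know that $\p\otimes\mathbb F_p$ has trivial center for every prime $p$. This is well known, and here is a proof. The enveloping algebra $T(H\otimes\mathbb F_p)/(\Omega)$ has a basis made of the words without the subword $a_2b_2$. This basis is stable under left and right multiplication by $a_1$ and by $b_1$. So a central element is a polynomial in $a_1$ and also a polynomial in $b_1$, hence a constant.
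\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:3}]
Let $g=2$. The ranks of $\calL_3,\calL_4,\calL_5$ are $20$, $60$, $204$. So $D_3$ has rank $4\cdot60-204=36$, and $\Ker(\Tr^M)$ has rank $36-20=16$ by Lemma \ref{lem:onto}. It contains $P$, which is a direct summand of $D_3$ of rank $20-4=16$. Hence $P=M=\Ker(\Tr^M)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:closed}]
By Lemma \ref{lem:p}, the target is $D_3/P$, and $\Tr^M$ vanishes on $P$. Let $\pi=\pi_1(\Sigma_g)$, and let $f$ be a mapping class of $\Sigma_g$ acting on $\pi/\Gamma_4\pi$ by an inner automorphism. Lift $f$ to $\Sigma_{g,1}$, and compose the lift with a push map so that it acts trivially on $\pi/\Gamma_4\pi$. By Lemma \ref{lem:p}, the lift has $\tau_1=0$ and $\tau_2\in\Z\ad\Omega$. The boundary twist has $\tau_2=\pm\ad\Omega$, so $f$ has a lift in $\calJ_3$. The image for $\Sigma_g$ is therefore $\Im(\tau_3)/P=\Ker(\Tr^M)/P$.
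\end{proof}

\section{Proof in degree four}\label{S:4}

Let $g\geq3$ and $M_4=[D_1,M]=\tau_4(\Gamma_4\calI)$. Fix an algebraically closed field $F$ of characteristic different from $2$. From now on
\[
Q=(D_4/M_4)\otimes F .
\]
This is a rational representation of $\Sp(H\otimes F)$, being the cokernel of the iterated bracket $(\Lambda^3H\otimes F)^{\otimes4}\to D_4\otimes F$. It is spanned by trees, by Fact \ref{fact:trees}. Two families of brackets vanish in $Q$:
\begin{itemize}
\item[(B1)] $[d,d']$, for $d\in D_1$ and $d'\in D_3$ with $\Tr^M(d')=0$;
\item[(B2)] $[d,d']$, for $d,d'\in D_2$.
\end{itemize}
The first vanishes by Theorem \ref{thm:3}. For the second, $\calJ_2/\Gamma_2\calI$ is a finite $2$-group \cite{Joh85}, and $\Im(\tau_2)$ has index a power of $2$ in $D_2$ \cite{Mor89,Yok02}. So $[D_1,D_1]$ spans $D_2\otimes F$, and the Jacobi identity applies.

We shall bound $\dim Q$ by going down through the dominant weights, which we write as partitions.

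\begin{lemma}\label{lem:6}
If $|\lambda|=6$, then $Q_\lambda=0$.
\end{lemma}

\begin{proof}
It suffices to consider $T=\tree{[x,y]}{[p,[q,[r,s]]]}$ with labels in $A$. For $a_k\notin\{x,y\}$ and $V\in\calL_4(A)$ we have
\begin{equation}\label{eq:V}
\tree{[x,y]}{V}=[E_k(V),\tree{a_k}{[x,y]}].
\end{equation}
By (B1), this vanishes in $Q$ if $\Tr^ME_k(V)=0$. Taking $V=[[p,q],[r,s]]$ shows that exchanging $p$ and $q$ does not change the class of $T$.

Write $T=\tree{U}{U'}$ with $U=[[x,y],p]$ and $U'=[q,[r,s]]$. If some $a_k$ does not occur in $U$, then $T=[E_k(U'),\tree{a_k}{U}]\equiv0$ by (B2). The same holds with $U$ and $U'$ exchanged. So we are left with the case where $g=3$ and each of $\{x,y,p\}$, $\{x,y,q\}$, $\{q,r,s\}$ is $\{a_1,a_2,a_3\}$. Then $p=q=a_k\notin\{x,y,r,s\}$. By \eqref{eq:trM} we have $\Tr^ME_k([p,[q,[r,s]]])=0$, and \eqref{eq:V} gives $T\equiv0$.
\end{proof}

Let $Q'$ be the quotient of $Q$ by the subrepresentation generated by $Q_{(2,1,1)}$.

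\begin{lemma}\label{lem:4}
We have $Q_{(4)}=Q_{(3,1)}=Q_{(2,2)}=0$ and $\dim Q_{(2,1,1)}\leq1$. Moreover, $Q'$ has no weight of size $4$.
\end{lemma}

\begin{proof}
Let $\lambda$ be dominant of size $4$. Then $Q_\lambda$ is spanned by trees $E_k(W)$ with $W\in\calL_5(A)$. Below, $x,y,z,t$ are letters among $a_1,\dots,a_{g-1}$.

\textbf{Type i) $\lambda_g=0$.} By Lemma \ref{lem:6} we may recolor and reflect. So $Q_\lambda$ is spanned by the $C_g(w)$, where $w$ is a word of weight $\lambda$ in the $a_i$, and $C_g(w)\equiv-C_g(\overline w)$.

We claim that the class of $C_g(w)$ is invariant under cyclic permutations of $w$. Put $f(x,y,z,t)=C_g(xyzt-yztx)$, and recall from \eqref{eq:CC} that $[C_g(u),C_g(v)]=C_g(vu-uv)$. If $v\in T_3(H)$ is the difference of two orderings of $y,z,t$, then $\Tr^MC_g(v)=0$. So by (B1), the class of $f$ is symmetric in its last three arguments. By (B2),
\[
f(x,y,z,t)+f(y,z,t,x)=C_g(xyzt-ztxy)\equiv0.
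\]
Hence $f$ is also antisymmetric in its first two arguments. These two properties force $2f\equiv0$, which proves the claim.

It follows that $C_g(w)\equiv0$ whenever $\overline w$ is a cyclic permutation of $w$. This covers all words of weight $(4)$, $(3,1)$ or $(2,2)$, and the word $1213$. In weight $(2,1,1)$ there only remains $C_g(1123)\equiv-C_g(1132)$.

Finally let $\lambda=(1,1,1,1)$. Apply $R_{ij}$, with $i,j\leq4$, to an element $C_g(w)$ in which $a_i$ occurs twice and replaces $a_j$. This shows that $C_g(w)$ is alternating in the letters of $w$ in $Q'$. A cyclic permutation of four letters is odd, so $Q'_\lambda=0$.

\smallskip
Two cases with $\lambda_g\neq0$ remain: the weight $(2,1,1)$ in $Q$ for $g=3$, and the weight $(1,1,1,1)$ in $Q'$ for $g=4$. In both, the weights $\lambda+e_k-e_g$ with $k<g$ vanish by Type i), so we may still recolor. The weight space is thus spanned by trees $E_g(W)$ where $W$ contains $a_g$ twice. By the Leibniz rule, it is spanned by the elements
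\[
\{u,v\}=E_g([u\cdot a_g,\,v\cdot a_g])=-\{v,u\},
\]
where $u,v$ are words in $a_1,\dots,a_{g-1}$ of total length $3$. We use the same notation for words of other lengths. Since $\Tr^M\{x,y\}=0$, formula \eqref{eq:EE} together with (B1) and (B2) gives
\begin{align}
0\equiv[C_g(z),\{x,y\}]&=\{[x,z],y\}+\{x,[y,z]\},\label{eq:u1}\\
0\equiv[C_g(yz),\{\emptyset,x\}]&=\{\emptyset,xyz\}-\{\emptyset,yzx\}-\{y,zx\}-\{z,yx\}.\label{eq:u2}
\end{align}
The tree $\tree{a_g}{[x\cdot a_g,\,yz\cdot a_g]}$ vanishes by Lemma \ref{lem:6}. Applying $S_g$ to it gives
\begin{equation}\label{eq:u3}
\{\emptyset,xyz\}+\{\emptyset,zyx\}+2\{x,yz\}-\{x,zy\}+\{y,zx\}+\{z,yx\}\equiv0.
\end{equation}

\textbf{Type ii) $g=3$, $\lambda=(2,1,1)$.} By \eqref{eq:u1} we have $\{1,21\}\equiv\{1,12\}$. The element $\{1,11\}$ has a weight conjugate to $(3,1)$, so it vanishes. Applying $R_{12}$ to it gives $\{2,11\}\equiv-2\{1,12\}$. Modulo $\{1,12\}$, the three elements $\{\emptyset,112\}$, $\{\emptyset,121\}$, $\{\emptyset,211\}$ are then equal by \eqref{eq:u2}, and hence zero by \eqref{eq:u3}. So $\{1,12\}$ spans $Q_\lambda$.

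\textbf{Type iii) $g=4$, $\lambda=(1,1,1,1)$.} We work in $Q'$. As in Type i), the elements $\{u,v\}$ are alternating in the letters $1,2,3$. So \eqref{eq:u1} reads $4\{1,23\}\equiv0$, and only $\{\emptyset,312\}$ remains. Let $W=[3,[3,[1,[2,3]]]]$ and $R=R_{34}$. The tree $E_3(W)$ has weight $(1,1,2,0)$, so it vanishes in $Q'$. Hence so does $RE_3(W)=E_3(RW)$. Recoloring, we get
\[
0\equiv\tfrac12E_4(R^2W)=-\{\emptyset,[1,[2,3]]\}+2\{\emptyset,312\}+\{3,12\}\equiv2\{\emptyset,312\}.\qedhere
\]
\end{proof}

We now use the first fundamental theorem of invariant theory, which is valid in all characteristics \cite{DP76}. It implies that a $4$-linear map on a symplectic space which is invariant under the symplectic group has the form
\begin{equation}\label{eq:FFT}
\psi(h_1h_2h_3h_4)=c_1\,\omega_{12}\omega_{34}+c_2\,\omega_{13}\omega_{24}+c_3\,\omega_{14}\omega_{23},\qquad\omega_{ij}=\omega(h_i,h_j).
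\end{equation}
In particular $\psi(w)=\psi(\overline w)$.

\begin{lemma}\label{lem:2}
We have $\dim Q'_{(2)}\leq1$.
\end{lemma}

\begin{proof}
Let $x=a_1$. A tree of weight $2e_1$ has two labels among the $b_i$. Since $Q'$ has no weight of size $4$, either of them can be recolored to any color absent from the tree. We may therefore assume that they are $b_2$ and $b_3$. So $Q'_{(2)}$ is spanned by the values of $\psi(w)=\tree{x}{w\cdot x}$ on $T_4(H_2\oplus H_3)$.

The root subgroups of $\Sp((H_2\oplus H_3)\otimes F)$ act trivially on $Q'_{(2)}$, because adding one of their roots to $2e_1$ gives a weight of size $4$. Hence $\psi$ is invariant, and it has the form \eqref{eq:FFT} with $c_1,c_2,c_3\in Q'_{(2)}$.

The trees $\tree{x}{[\Omega_2,\Omega_3]}$ and $\tree{x}{b_2a_3b_3\cdot x}$ have Morita trace zero. By (B1) and \eqref{eq:Cx},
\begin{align*}
0\equiv[C_2(x),\tree{x}{[\Omega_2,\Omega_3]}]&=\psi(\Omega_3\Omega_2)=4c_1,\\
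0\equiv[C_3(a_2),\tree{x}{b_2a_3b_3\cdot x}]&=\psi(-\Omega_3a_3b_3+b_2a_2a_3b_3-b_2a_3b_3a_2)\\
&=-(2c_1+c_2-c_3)-c_1+c_3.
\end{align*}
Thus $c_1=0$ and $c_2=2c_3$.
\end{proof}

Let $Q''$ be the quotient of $Q'$ by the subrepresentation generated by $Q'_{(2)}$.

\begin{lemma}\label{lem:0}
We have $Q''=0$.
\end{lemma}

\begin{proof}
The only possible dominant weights are $(1,1)$ and $0$. Write $x=a_1$ and $y=a_2$.

\textbf{Type i) Weight $(1,1)$, with no label $b_1$ or $b_2$.} These trees are combinations of the $\psi(w)=\tree{x}{w\cdot y}$, where the letters of $w$ have colors at least $3$. As in Lemma \ref{lem:2}, the map $\psi$ is invariant under the symplectic group of these colors. So $\psi(w)\equiv\psi(\overline w)$. Since $\tree{x}{w\cdot x}\equiv0$, we obtain
\[
0\equiv R_{12}\tree{x}{w\cdot x}=\psi(\overline w)+\psi(w)\equiv2\psi(w).
\]
For $g\geq4$, every tree of weight $(1,1)$ can be recolored to trees of this type.

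\textbf{Type ii) Weight $(1,1)$, $g=3$.} After recoloring, we may assume that $b_3$ is a label. Up to exchanging the colors $1$ and $2$, we are left with the $C_3(w)$, where $w$ is a permutation of $x,x,y,z$ and $z=b_1$. Reflection gives $C_3(w)\equiv-C_3(\overline w)$. For words $u,v$ of length $2$, formula \eqref{eq:CC}, (B2) and Type i) give $C_3(uv)\equiv C_3(vu)$. So every $C_3(w)$ is congruent, up to sign, to one of
\[
\alpha=C_3(yxxz),\qquad\beta=C_3(yxzx),\qquad\gamma=C_3(yzxx).
\]
The tree $C_3([x,[x,z]])$ has Morita trace zero. The trees $C_3(xxxz)$ and $C_3(yxa_3x)$ have weights $(2)$ and $(2,1,1)$, so they vanish in $Q''$. Discarding trees of Type i), we get
\begin{align*}
0\equiv[C_3(y),C_3([x,[x,z]])]&\equiv-2(\alpha-2\beta+\gamma),\\
0\equiv R_{12}C_3(xxxz)&\equiv\alpha-\beta+\gamma,\\
0\equiv S_{13}C_3(yxa_3x)&\equiv\beta-C_3(yx[x,z])=2\beta-\alpha .
\end{align*}
Hence $\alpha\equiv\beta\equiv\gamma\equiv0$.

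\textbf{Type iii) Weight $0$.} We now know that $Q''$ has no nonzero weight, so it is a trivial representation. By recoloring, it is spanned by the $C_3(w)$ with $w\in T_4(H_1\oplus H_2)$. Formula \eqref{eq:FFT} gives $C_3(w)\equiv C_3(\overline w)$, while reflection gives $C_3(w)\equiv-C_3(\overline w)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:4}]
Let $V(\lambda)$ be the irreducible representation of highest weight $\lambda$ in characteristic $0$, and put $m=\dim V(2,1,1)+\dim V(2)$. In any characteristic, a vector of maximal weight $\lambda$ generates a quotient of the Weyl module, which has dimension $\dim V(\lambda)$ \cite[II.2.13, II.5.11]{Jan03}. The weight $(2,1,1)$ is maximal in $Q$, and $(2)$ is maximal in $Q'$, if they occur. So Lemmas \ref{lem:6} to \ref{lem:0} give $\dim Q\leq m$. In characteristic $0$, they show that $Q$ is a quotient of $V(2,1,1)\oplus V(2)$.

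Both summands survive in the image of $\Tr^{ES}$. First, \eqref{eq:trES} gives
\[
\Tr^{ES}C_3(3112)=1123-1132,
\]
a nonzero vector of weight $(2,1,1)$. Next, let $\kappa$ be the equivariant map from cyclic words to $S^2(H)$ given by
\[
\kappa(h_1h_2h_3h_4)=\sum_{i\in\Z/4}\omega(h_i,h_{i+1})h_{i+2}h_{i+3}.
\]
With $x=a_1$, formula \eqref{eq:trES} gives
\[
\Tr^{ES}\tree{x}{a_2a_3b_3b_2\cdot x}=xb_3a_3x-xa_3b_3x+[x,b_2][a_2,x]-[x,a_2][b_2,x].
\]
The map $\kappa$ kills each of the last two products, and sends the whole sum to $-2x^2\neq0$.

Hence $\Tr^{ES}(D_4)$ is free abelian of rank $m$, and
\[
D_4/M_4\simeq\Z^m\oplus K,\qquad K=\Ker(\Tr^{ES})/M_4 .
\]
The bound $\dim Q\leq m$ shows that $K/pK=0$ for every odd prime $p$. As $K$ is finitely generated, it is a finite $2$-group. The theorem follows from the inclusions $M_4\subset\Im(\tau_4)\subset\Ker(\Tr^{ES})$.
\end{proof}

\appendix

\section{Trees, brackets and traces}\label{S:A}

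The diagrammatic calculus is that of Levine \cite{Lev06}. Let $T$ be a tree of degree $n$, that is, with $n+2$ leaves. For each leaf $v$, with label $x_v$, write $T=\tree{x_v}{T_v}$. We identify $T$ with the derivation
\[
T(h)=\sum_v\omega(h,x_v)\,T_v\qquad(h\in H).
\]
The global sign chosen here plays no role in our statements.

\begin{fact}[Generation]\label{fact:trees}
The pairing $\tree{-}{-}$ is bilinear and symmetric, and $\tree{[X,Y]}{Z}=\tree{X}{[Y,Z]}$. Trees generate $D_n$ for $n$ odd, and they generate a subgroup containing $2D_n$ for $n$ even \cite{Lev06}. If $u,v$ are the labels of two chosen leaves of a tree, the Jacobi identity writes the tree as an integral combination of the
\[
\tree{u}{w\cdot v}=(-1)^n\tree{v}{\overline w\cdot u},
\]
where $w$ runs over the orderings of the other labels.
\end{fact}

\begin{fact}[Brackets]
For $d$ in $D_k$ or in $\mathfrak{sp}(H)$, the usual gluing rule reads
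\[
[d,\tree XY]=\tree{dX}{Y}+\tree{X}{dY}.
\]
We use three special cases.

For $W\in\calL(A)$, the derivation $E_k(W)$ sends $a_k$ to $W$ and kills the other $a_i$. For $U,W\in\calL(A)$,
\begin{equation}\label{eq:EE}
[E_j(U),E_k(W)]=E_k\big(E_j(U)(W)\big)-E_j\big(E_k(W)(U)\big).
\end{equation}
For $V\in\calL$ we have $C_k(V)=\tree{V}{\Omega_k}$. In particular, for a letter $x$ of color other than $k$,
\begin{equation}\label{eq:Cx}
C_k(x)(h)=[x,h]\quad(h\in H_k),\qquad C_k(x)(h)=\omega(h,x)\,\Omega_k\quad(h\in H_k^\perp).
\end{equation}
For words $u,v$ with no letter of color $k$,
\begin{equation}\label{eq:CC}
[C_k(u),C_k(v)]=C_k(vu-uv)+(\text{trees with two labels }b_k).
\end{equation}
The extra trees come from pairing a letter of $u$ with a letter of $v$. They are absent when these letters are orthogonal.
\end{fact}

\begin{fact}[Traces]
Given distinct leaves $v,v'$ of $T$, write $T=\tree{x_v}{p_{vv'}\cdot x_{v'}}$. Here $p_{vv'}\in T_n(H)$ is, up to sign, the product of the branches met along the path from $v$ to $v'$. The terms of $T_v$ that end with the leaf $v'$ add up to $p_{vv'}x_{v'}$. Hence
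\begin{equation}\label{eq:trES}
\Tr^{ES}(T)=\sum_{v\neq v'}\omega(x_{v'},x_v)\,p_{vv'},\qquad p_{v'v}=(-1)^n\,\overline{p_{vv'}}.
\end{equation}
In $S^3(H)$, only the paths whose branches are all single leaves contribute, and we get
\begin{equation}\label{eq:trM}
\Tr^M\tree{u}{xyz\cdot v}=\omega(v,u)\,xyz-\omega(z,u)\,xyv-\omega(v,x)\,uyz+\omega(z,x)\,uyv .
\end{equation}
\end{fact}

\begin{thebibliography}{MSS15}

\bibitem[AN95]{AN95} M. Asada and H. Nakamura, \emph{On graded quotient modules of mapping class groups of surfaces}, Israel J. Math. 90 (1995).

\bibitem[Con15]{Con15} J. Conant, \emph{The Johnson cokernel and the Enomoto--Satoh invariant}, Algebr. Geom. Topol. 15 (2015).

\bibitem[Dar19]{Dar19} J. Darn\'e, \emph{On the stable Andreadakis problem}, J. Pure Appl. Algebra 223 (2019).

\bibitem[DP76]{DP76} C. De Concini and C. Procesi, \emph{A characteristic free approach to invariant theory}, Adv. Math. 21 (1976).

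\bibitem[ES14]{ES14} N. Enomoto and T. Satoh, \emph{New series in the Johnson cokernels of the mapping class groups of surfaces}, Algebr. Geom. Topol. 14 (2014).

\bibitem[Fa23]{Fa23} Q. Faes, \emph{The handlebody group and the images of the second Johnson homomorphism}, Algebr. Geom. Topol. 23 (2023).

\bibitem[Fa25]{Fa25} Q. Faes, \emph{About torsion in the cokernels of the Johnson homomorphisms}, arXiv:2304.12662.

\bibitem[FMS]{FMS} Q. Faes, G. Massuyeau and M. Sato, \emph{On the degree-two part of the associated graded of the lower central series of the Torelli group}, arXiv:2407.07981.

\bibitem[FR26]{FR26} Q. Faes and R. Riba, \emph{Image of the third Johnson homomorphism}, arXiv:2608.21956.

\bibitem[Hai97]{Hai97} R. Hain, \emph{Infinitesimal presentations of the Torelli groups}, J. Amer. Math. Soc. 10 (1997).

\bibitem[Jan03]{Jan03} J. C. Jantzen, \emph{Representations of algebraic groups}, second edition, Amer. Math. Soc., 2003.

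\bibitem[Joh80]{Joh80} D. Johnson, \emph{An abelian quotient of the mapping class group $\mathcal I_g$}, Math. Ann. 249 (1980).

\bibitem[Joh85]{Joh85} D. Johnson, \emph{The structure of the Torelli group III}, Topology 24 (1985).

\bibitem[Lab70]{Lab70} J. Labute, \emph{On the descending central series of groups with a single defining relation}, J. Algebra 14 (1970).

\bibitem[Lev06]{Lev06} J. Levine, \emph{Labeled binary planar trees and quasi-Lie algebras}, Algebr. Geom. Topol. 6 (2006).

\bibitem[Mor89]{Mor89} S. Morita, \emph{Casson's invariant for homology $3$-spheres and characteristic classes of surface bundles I}, Topology 28 (1989).

\bibitem[Mor93]{Mor93} S. Morita, \emph{Abelian quotients of subgroups of the mapping class group of surfaces}, Duke Math. J. 70 (1993).

\bibitem[MSS15]{MSS15} S. Morita, T. Sakasai and M. Suzuki, \emph{Structure of symplectic invariant Lie subalgebras of symplectic derivation Lie algebras}, Adv. Math. 282 (2015).

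\bibitem[NW26]{NW26} F. Naef and T. Willwacher, \emph{The Johnson homomorphism, embedding calculus and graph complexes}, arXiv:2602.09915.

\bibitem[Sat12]{Sat12} T. Satoh, \emph{On the lower central series of the IA-automorphism group of a free group}, J. Pure Appl. Algebra 216 (2012).

\bibitem[Yok02]{Yok02} Y. Yokomizo, \emph{An $\Sp(2g;\Z_2)$-module structure of the cokernel of the second Johnson homomorphism}, Topology Appl. 120 (2002).

\end{thebibliography}

\end{document}
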